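\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\vs}{\vspace{0.3cm}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}


\begin{document}

\title{On isolated left-orderings of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a countable, locally virtually solvable group with an isolated left-ordering has only finitely many left-orderings, and that this fails for extensions of locally solvable groups by $\Z$. In particular, there is an elementary amenable group with infinitely many left-orderings, one of which is isolated. This answers a question of Rivas and Tessera.
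\end{abstract}

\vs

\noindent\textbf{\large Introduction}

\vs

A left-ordering of a group $G$ is \emph{isolated} when finitely many of its inequalities suffice to single it out among all left-orderings of $G$. These are the isolated points of the compact space $\mathcal{LO}(G)$ introduced by Sikora \cite{sikora}. The obvious examples come from the groups for which $\mathcal{LO}(G)$ is finite, the \emph{Tararin groups}, all of which are solvable. Examples with $\mathcal{LO}(G)$ infinite include braid groups \cite{dd}, central extensions of Hecke groups \cite{navas}, certain amalgamated products \cite{ito}, and $F_{2n}\times\Z$ \cite{mmrt,su}. Each of these contains a non-Abelian free subgroup.

In the opposite direction, Rivas \cite{rivas} proved that a group with finitely many Conradian orderings is either a Tararin group or has no isolated left-ordering, and he asked whether this dichotomy holds for all solvable groups. Rivas and Tessera \cite{rt} established it for countable virtually solvable groups. As far as we know, theirs is the most general result of this kind. In the introduction of \cite{rt} they raise the

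\vs

\noindent\textbf{Main Question:} Is every amenable group with an isolated left-ordering a Tararin group?

\vs

We show that the dichotomy extends to locally virtually solvable groups, and that one further cyclic extension destroys it. Thus the answer is negative, even for elementary amenable groups.

\vs

\noindent\textbf{Main Theorem:} \textit{
\begin{enumerate}
\item[(i)] Let $G$ be a countable group whose finitely generated subgroups are virtually solvable. Then $\mathcal{LO}(G)$ is finite or has no isolated points.
\item[(ii)] There is a countable group $G$, an extension of a locally solvable group by $\Z$, such that $\mathcal{LO}(G)$ is infinite and has an isolated point.
\end{enumerate}}

Both parts turn on one dynamical feature, already present in the Dubrovina--Dubrovin ordering of $B_3$: a point with small stabilizer which some element fixes \emph{parabolically}, pushing the nearby points on both sides in the same direction. In \S 2 we show that a counterexample to (i) would produce such a point for a virtually solvable group, and that this is impossible. In \S 3 we build such a point for an elementary amenable group, together with enough Klein bottle relations to make the ordering rigid.

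The building block of \S 3 is Plante's action of $\Z\wr\Z$ \cite{plante}, in the general lexicographic form given by Brum, Matte Bon, Rivas and Triestino \cite{bmrt,bmrt2}. We iterate it in \S 3.1, and in \S 3.2 we gain one fixed point per iteration, in the spirit of the stepping-up lemma of Ramsey theory \cite{ehr}. The group is defined in \S 3.3, and its ordering is shown to be isolated in \S 3.4.

\section{Preliminaries}

A \emph{chain} is a totally ordered set, and all actions on chains preserve the order. A \emph{cut} is a subset of a chain which contains everything below each of its points. Cuts form a chain under inclusion. A group acting faithfully on a chain is left-orderable, and left-orderability is stable under extensions and unrestricted direct products. In a left-ordered group, we say that $f$ is \emph{positive at $g$} if $fg\succ g$. The elements which are positive at $g$ form the positive cone of a conjugate ordering, the \emph{ordering at $g$}.

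We shall use two known results. For the first, see \cite[\S 5.2]{kopytov} or \cite{rt}.

\begin{thm}[Tararin]\label{tararin}
{\em A Tararin group $C$ has a normal series $\{id\}=C_0\lhd\cdots\lhd C_k=C$ with torsion-free, rank-one Abelian quotients. The $C_i$ are convex in every left-ordering. For $2\leq i\leq k$, some element of $C_i$ acts on $C_{i-1}/C_{i-2}$ as multiplication by a negative number.}
\end{thm}

\begin{thm}[Rivas--Tessera \cite{rt}]\label{RT}
{\em If $G$ is countable and virtually solvable, then $\mathcal{LO}(G)$ is finite or has no isolated points.}
\end{thm}

Conjugation by the element of $C_i$ in Theorem \ref{tararin} reverses the order on $C_{i-1}/C_{i-2}$ and keeps it on the higher quotients. Correcting signs from the top down gives the following fact, noted in \cite{rt}.

\begin{cor}\label{conj}
{\em Two left-orderings of $C$ that agree on $C/C_{k-1}$ are conjugate. In particular, for any left-ordering of $C$, each non-trivial element of $C_{k-1}$ is positive at some element of $C$.}
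\end{cor}

We also recall that an isolated left-ordering has finitely many convex subgroups, and that its restriction to each of them is isolated; see \cite[\S 2.1]{rt} or \cite[\S 5]{matsumoto}.

\subsection{Actions on chains and on the line}

Let $G$ act transitively on a chain $X$, and let $o\in X$. The invariant partitions of $X$ into intervals correspond to the subgroups $D\supseteq Stab(o)$ for which $Do$ is an interval. We call these subgroups \emph{convex}; they are nested. The action is \emph{primitive} if $X$ has more than one point and the only convex subgroups are $Stab(o)$ and $G$.

\begin{lem}\label{primitive}
{\em Let a countable group act primitively on $X$. Then either $X\simeq\Z$, or $X\simeq\Q$ and the action on the completion $\R$ of $X$ is minimal.}
\end{lem}

\noindent\textit{Proof:} If $X$ has two consecutive points, then being at finite distance defines an invariant partition into copies of $\Z$, so $X\simeq\Z$. Otherwise $X\simeq\Q$. A closed invariant set other than $\emptyset$ and $\R$ would miss $X$, and the components of its complement would contradict primitivity. $\hfill\square$

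\begin{lem}\label{central}
{\em If a minimal action of an amenable group on $\R$ commutes with an increasing homeomorphism $\zeta\neq id$, then it is conjugate to an action by translations.}
\end{lem}

\noindent\textit{Proof:} By minimality, $\zeta$ has no fixed point. An invariant probability measure on the circle $\R/\langle\zeta\rangle$ lifts to an invariant Radon measure on $\R$. By minimality again, this measure has full support and no atoms. $\hfill\square$

\subsection{Groups of Klein type}

We say that $t$ \emph{inverts} $\nu$ if $t\nu t^{-1}=\nu^{-1}$. For a chain $\Theta$, let
$$K(\Theta)=\langle\, z_\theta,\ \theta\in\Theta \mid z_\theta \text{ inverts } z_{\theta'} \text{ whenever } \theta'<\theta\,\rangle .$$
Inverting all the generators is an automorphism, so for finite $\Theta$ this is an iterated semidirect product of copies of $\Z$. Hence, for any $\Theta$, each element is uniquely of the form $z_{\theta_1}^{j_1}\cdots z_{\theta_r}^{j_r}$, with $\theta_1>\cdots>\theta_r$ and all $j_i\neq0$. We call $z_{\theta_1}^{j_1}$ its \emph{leading term}, and we left-order $K(\Theta)$ by the sign of $j_1$. This ordering is invariant under $\Aut(\Theta)$. For each cut $\alpha$ of $\Theta$, the subgroup $K(\alpha)$ is normal and convex. The $z_\theta^2$ freely generate an Abelian normal subgroup with Abelian quotient, so $K(\Theta)$ is metabelian.

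\begin{lem}\label{klein}
{\em Consider a group acting on a chain, and a point $x$ of the chain.
\begin{enumerate}
\item[(1)] If $t$ inverts $\nu$ and $tx>x$, then $t^{-1}x<\nu x<tx$.
\item[(2)] If the group is $K(\Theta)$ and $z_\theta x>x$ for all $\theta$, then $k\mapsto kx$ is strictly increasing.
\end{enumerate}}
\end{lem}

\noindent\textit{Proof:} Part (1) follows from $(\nu^{-1}t^{\pm1})^2=t^{\pm2}$. For (2), we claim that $z_\theta^{-1}x<kx<z_\theta x$ whenever $k$ only involves indices below $\theta$. If $k$ has leading term $z_{\theta_1}^{j}$, then induction on the length of the normal form gives $z_{\theta_1}^{j-1}x<kx<z_{\theta_1}^{j+1}x$, and the claim follows from (1). The same inequality shows that $kx>x$ when $j>0$. $\hfill\square$

\section{On locally virtually solvable groups}

We first rule out parabolic points with small stabilizer.

\begin{prop}\label{noparabolic}
{\em Let $H$ be a countable virtually solvable group acting transitively on a chain $X$. Let $q<o<p$ be points of $X$, and assume that $Stab(o)$ is solvable of finite Hirsch length. Then no $c\in Stab(o)$ satisfies $cx<x$ for all $x\in[q,p]\setminus\{o\}$.}
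\end{prop}

\noindent\textit{Proof:} Suppose that $c$ does. Given a convex subgroup $D\neq Stab(o)$, its image in $\Aut(Do)$ is non-trivial, torsion-free and virtually solvable. So this image has a non-trivial Abelian normal subgroup $A$, and $Ao\neq\{o\}$ by transitivity.

\vs

\noindent\underbar{Claim:} The orbit $Ao$ does not meet both $[q,o)$ and $(o,p]$.

\vs

Indeed, $Ao$ is an ordered Abelian group with zero element $o$, on which $c$ acts by an automorphism. If the claim failed, some $x\neq o$ in $Ao$ would lie in $[q,p]$ together with $-x$. Then $cx<x$ and $-cx<-x$, which is absurd.

It follows that $Do$ is never contained in $[q,p]$, so it contains $p$ or $q$. As the convex subgroups are nested, there is a smallest such $D$, which we now fix. It acts primitively on $Do$. An immediate successor of $o$ would be fixed by $c$ and lie in $(o,p]$, so there is none. By Lemma \ref{primitive}, $D$ acts minimally on the completion $\R$ of $Do$.

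Say that $Ao$ misses $(o,p]$, the other case being symmetric; then $p\in Do$. Since $A$ is Abelian, its elements with a fixed point in $\R$ form a subgroup $A_0$, and every finitely generated $B\leq A_0$ has a common fixed point. By minimality, some conjugate of $B$ fixes a point of $(o,p)$. This conjugate lies in $A$ and keeps $o$ below $p$, so it fixes $o$. Therefore the rank of $B$ is bounded by the Hirsch length of $Stab(o)$. Take $B$ of maximal rank. Each element of $A_0$ has a non-zero power in $B$, so $A_0$ fixes the fixed points of $B$. As $A_0$ is normal in the image of $D$, minimality forces $A_0=\{id\}$.

Thus $A$ acts freely. If $A$ is not cyclic, then by H\"older's theorem it has a unique minimal closed invariant set. This set is $D$-invariant, so $A$ acts minimally, against the Claim. If $A$ is cyclic, then it is central in the image of $D$, and Lemma \ref{central} says that $D$ acts by translations. This is impossible, since $c$ fixes $o$ and acts non-trivially. $\hfill\square$

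\vs

\noindent\textbf{Proof of part (i) of the Main Theorem:} Suppose that $\mathcal{LO}(G)$ is infinite and that $\preceq$ is isolated. We replace $G$ by its smallest convex subgroup with infinitely many left-orderings. The largest proper convex subgroup $C$ is then a Tararin group, possibly trivial, and $G$ acts primitively on $X=G/C$. Let $o\in X$ be the coset $C$.

By Theorem \ref{RT}, $G$ is not solvable. Hence $X\not\simeq\Z$, and the minimal action of $G$ on the completion $\R$ of $X$ is not conjugate to an action by translations. Let $C_{k-1}$ be as in Theorem \ref{tararin}. Call $g\in G$ \emph{good} if the ordering at $g$, restricted to $C$, agrees with $\preceq$ on $C/C_{k-1}$. If $C$ is trivial, every $g$ is good.

\vs

\noindent\underbar{Claim 1:} There is an open interval $U\ni o$ such that no good $g$ has $go\in U\setminus\{o\}$.

\vs

Otherwise there are good elements $g_n$ with $g_no\neq o$ and $g_no\to o$. By Corollary \ref{conj}, after multiplying each $g_n$ on the left by an element of a fixed finite subset of $C$, we may assume that the ordering at $g_n$ agrees with $\preceq$ on all of $C$. By continuity, each positive element outside $C$ is positive at $g_n$ for large $n$. Since $\preceq$ is isolated, it equals the ordering at $g_n$ for large $n$. Such a $g_n$ normalizes $C$, and $fC\mapsto fg_nC$ is a non-trivial automorphism of the chain $X$ commuting with $G$ (compare \cite[\S 4]{matsumoto}). As $G$ is amenable, this contradicts Lemma \ref{central}, and Claim 1 follows.

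In particular $C$ is non-trivial. Fix a positive $c\in C\setminus C_{k-1}$. By Claim 1, $c$ is negative at every $g$ with $go\in U\setminus\{o\}$.

\vs

\noindent\underbar{Claim 2:} We have $cx<x$ for all $x\in X\cap U$ other than $o$.

\vs

We already know that $cx\leq x$. Suppose that $c$ fixes $x=go$, so that $c'=g^{-1}cg\in C$. For every $f\in C$ the element $c$ is negative at $gf$, that is, $c'$ is negative at $f$. By Corollary \ref{conj}, $c'$ is a negative element outside $C_{k-1}$. Choose $g'$ such that both $g'o$ and $gg'o$ lie in $U\setminus\{o\}$. As $g'$ is not good, $c'$ is positive at $g'$. So $c$ is positive at $gg'$, a contradiction.

Finally, take $g_1,g_2\in G$ with $g_1o<o<g_2o$ in $U$. The action of $H=\langle c,g_1,g_2\rangle$ on $Ho$ contradicts Proposition \ref{noparabolic}. $\hfill\square$

\section{The amenable example}

Our group will act on a chain with a parabolic cut whose stabilizer is cyclic. We approximate this action by solvable ones. At each stage, a solvable ``window'' of the group is frozen, and a new piece is inserted at the cut so that the whole window moves the cut. The parabolic element is then corrected in order to preserve the relations already imposed. Towers are the device that makes such insertions possible.

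\subsection{Towers}

A \emph{marked chain} is a chain $Y$ with an automorphism $\sigma$, the \emph{shift}, and two points $a,b$ whose iterates $a_m=\sigma^ma$ and $b_m=\sigma^mb$ ($m\in\Z$) satisfy the following:
\begin{itemize}
\item $a_{m+1}<a_m<b_{m'+1}<b_{m'}$ for all $m,m'$;
\item each point of $Y$ lies below some $a_m$ or above some $b_m$.
\end{itemize}
Thus there is exactly one cut $\beta$ containing all the $a_m$ and none of the $b_m$. We call $a_m,b_m$ the \emph{marked points}. Let $Y_0$ be the marked chain consisting of marked points only. We regard $Y_0$ as a subset of every marked chain. The \emph{reverse} of $(Y,\sigma,a,b)$ is the marked chain $(Y^{op},\sigma^{-1},b,a)$.

A \emph{floor} is one of the four operations below. Each applies to an arbitrary chain $X$, and takes a marking of $X$, if there is one, to a marking of the new chain.

\vs

\noindent\textit{Product floor.} Given a left-ordered solvable group $L$, form $L\times X$ with the lexicographic order. The shift is $(l,x)\mapsto(l,\sigma x)$, and the new $a,b$ are $(id,a),(id,b)$.

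\vs

\noindent\textit{Lamp floor.} Let $A(X)$ be the group of finitely supported functions $X\to\Z$, with basis $(\delta_x)_{x\in X}$. For $f\in A(X)$ and $x\in X$, let $[f,x]$ be the function equal to $f$ above $x$, to $+\infty$ at $x$, and to $0$ below $x$. The new chain $X^\sharp$ consists of all the $f$ and all the $[f,x]$, two functions being compared at the largest point where they differ. The group $A(X)\rtimes\Aut(X)$ acts on $X^\sharp$, with $g+[f,x]=[g+f,x]$. The new shift is $\sigma$ followed by translation by $-\delta_a$, and the new $a,b$ are $0$ and $[0,b]$. The new marked points are then given by
\begin{equation}\label{marks}
\hat a_0=0,\qquad \hat a_{m+1}=\hat a_m-\delta_{a_m},\qquad \hat b_m=[0,b_m].
\end{equation}
This is a marking. Indeed, let $y$ be the largest point in the support of a positive element of $X^\sharp$. If $y<a_m$ with $m<0$, then the element is below $\hat a_m$. If $y>b_m$, then it is above $\hat b_m$.

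\vs

\noindent\textit{Mirror floor.} Reverse, apply a lamp floor, and reverse again.

\vs

\noindent\textit{Renumbering.} Keep $X$ and $\sigma$, and replace $a,b$ by some $a_j,b_{j'}$.

\vs

A \emph{tower} $\Phi$ is a finite sequence of floors. We write $\Phi Y$ for the result of applying them successively to $Y$, and $\Phi\Psi$ for $\Psi$ followed by $\Phi$. We define, floor by floor, a pointed set $(I,i_0)=(I_\Phi,i_0)$ and a group $W=W_\Phi(Y)$ acting on both $\Phi Y$ and $I$. For the empty tower, $I$ is a point and $W$ is trivial.
\begin{itemize}
\item A product floor replaces $(I,i_0)$ by $(L\times I,(id,i_0))$, and $W$ by the unrestricted wreath product $W^L\rtimes L$.
\item A lamp or mirror floor applied to $X$ keeps $I$, and replaces $W$ by $A(X)\rtimes W$, with $A(X)$ acting trivially on $I$.
\item A renumbering changes neither.
\end{itemize}
The group $\Aut(Y)^I$ of all functions $I\to\Aut(Y)$ also acts on $\Phi Y$: fiberwise on product floors, and through $\Aut(X)$ on lamp and mirror floors. We write $\Delta(v)$ for the constant function with value $v$.

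\begin{lem}\label{tower}
{\em Let $\Phi,\Psi$ be towers, and let $Z\subseteq Y$ be non-empty chains.
\begin{enumerate}
\item[(1)] The group $W_\Phi(Y)$ is solvable. Each point of $\Phi Y$ lies in $\Phi Y'$ for some finite $Y'\subseteq Y$.
\item[(2)] Embeddings $Z\to Y$ induce, functorially, embeddings $\Phi Z\to\Phi Y$ and $W_\Phi(Z)\to W_\Phi(Y)$, compatible with the actions on these chains and on $I$. An automorphism $v$ of $Y$ induces $\Delta(v)$ and conjugation by $\Delta(v)$.
\item[(3)] If all values of $\phi\in\Aut(Y)^I$ fix $Z$ pointwise, then $\phi$ fixes $\Phi Z$ pointwise, and $w\phi w^{-1}$ is the function $i\mapsto\phi(w^{-1}i)$ for every $w\in W_\Phi(Z)$.
\item[(4)] We have $I_{\Phi\Psi}=I_\Phi\times I_\Psi$. The group $W_{\Phi\Psi}(Z)$ contains $W_\Phi(\Psi Z)$, acting by $(i,j)\mapsto(wi,j)$, and contains $W_\Psi(Z)^{I_\Phi}$, acting by $(i,j)\mapsto(i,\phi(i)j)$.
\end{enumerate}}
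\end{lem}

\noindent\textit{Proof:} Each statement follows from the definitions by induction on the number of floors of $\Phi$. We spell out (3). On a product floor, $\phi$ acts on each fiber as an element to which the induction hypothesis applies, and $L$ permutes the fibers. On a lamp or mirror floor added to a tower $\Phi'$, the element $\phi$ fixes $\Phi'Z$ pointwise. Hence it fixes $\Phi Z$ pointwise and commutes with $A(\Phi'Z)$, which acts trivially on $I$. $\hfill\square$

\vs

Let $W^f_\Phi$ be the union of the groups $W_\Phi(Z)$ over the finite sets $Z\subset Y_0$. It is normalized by $\Delta(\sigma)$.

\begin{lem}\label{marking}
{\em Let $Y$ be a marked chain and $\Phi$ a tower.
\begin{enumerate}
\item[(1)] The marked points of $\Phi Y$ are those of $\Phi Y_0\subseteq\Phi Y$. The shift of $\Phi Y$ belongs to $W^f_\Phi\,\Delta(\sigma)$.
\item[(2)] Every $\phi\in\Aut(Y)^I$ with $\phi(i_0)=id$ fixes all marked points of $\Phi Y$.
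\item[(3)] Let $Z\subseteq Y$ contain $a$ and $b$. If $w\in W_\Phi(Z)$ preserves $\beta\cap\Phi Z$, then $wi_0=i_0$.
\end{enumerate}}
\end{lem}

\noindent\textit{Proof:} We again use induction on the floors, mirror floors being symmetric to lamp floors. On a product floor the marked points lie in the fiber over $id$. On a lamp floor they are given by (\ref{marks}), and the shift is multiplied by a translation supported on a marked point. This gives (1) and (2).

For (3), let $X$ be the chain obtained from $Z$ before the last floor. By induction, $X$ has points on both sides of the cut. On a product floor, the fiber over $id$ is the only one with points on both sides of the cut. So $w$ preserves this fiber, and the induction hypothesis applies to its restriction. On a lamp floor, write $w=fw'$ with $f\in A(X)$. The new cut meets $A(X)$ in the set of functions which are negative or supported in $\beta\cap X$. The translations preserving this set form the group $A(\beta\cap X)$, and those preserving its image under $w$ form the group $A(w'(\beta\cap X))$. Hence $w'$ preserves $\beta\cap X$, and $wi_0=w'i_0=i_0$. $\hfill\square$

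\subsection{A technical proposition}

The next statement inserts a given group at the cut, without disturbing a prescribed finite set of marked points.

\begin{prop}\label{insert}
{\em Let $L$ be a left-ordered solvable group and $Z\subset Y_0$ a finite set. There is a tower $\Psi$ with $I_\Psi=L$, and a copy of $L$ in $W^f_\Psi$ which acts on $I_\Psi$ by left translations and fixes pointwise the set $Z$ of marked points of $\Psi Y_0$.}
\end{prop}

\noindent\textit{Proof:} Begin with the product floor given by $L$. It provides the copy of $L$, and we use no other product floor. Now add a lamp floor. By (\ref{marks}), $L$ fixes $\hat b_m$ whenever it fixes $b_m$. Moreover, if $L$ fixes $a_0,\ldots,a_{j-1}$, where $j\geq0$, then it fixes $\hat a_0,\ldots,\hat a_j$. So after $k$ lamp floors, $L$ fixes $k$ consecutive points $a_m$. By symmetry, $k$ mirror floors keep the points $a_m$ with these indices fixed, and produce $k$ consecutive fixed points $b_m$. It remains to take $k$ large and renumber. $\hfill\square$

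\subsection{Construction of the group}

For each $n\geq0$ we construct the following data.
\begin{itemize}
\item A tower $\Phi_n$ whose last floor is the product with $\Z$. We put $\Omega_n=\Phi_nY_0$, and abbreviate $I_{\Phi_n}$ and $W_{\Phi_n}$ to $I_n$ and $W_n$. Let $t_n\in W_n^f$ be the positive generator of this last $\Z$.
\item A finite set $Z_n\subset Y_0$ containing $a$ and $b$. We put $\Lambda_n=\Phi_nZ_n$.
\item A countable group $Q_n\leq W_n(Z_n)$ containing $t_n$, and a countable $Q_n$-invariant set $\Theta_n\subseteq\Lambda_n$. We put $H_n=K(\Theta_n)\rtimes Q_n$, with projection $\pi_n:H_n\to Q_n$. This group is countable, solvable and left-orderable.
\item An element $c_n\in W_n^f\Delta(\sigma)$ which agrees with the shift of $\Omega_n$ on the marked points.
\item Two homomorphisms $\iota_n,\gamma_n:H_{n-1}\to H_n$.
\end{itemize}
They will satisfy:
\begin{enumerate}
\item[(A)] $\gamma_n(h)=c_n\iota_n(h)c_n^{-1}$ in $K(\Omega_n)\rtimes\Aut(\Omega_n)$, for all $h\in H_{n-1}$;
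\item[(B)] $H_{n-1}$ acts freely on $I_n$ through $\pi_n\iota_n$.
\end{enumerate}
By (A) and Lemma \ref{tower}(2), the action on $I_n$ through $\pi_n\gamma_n$ is then free as well.

To start, let $\Phi_0$ be the single product floor with $\Z$. Put $Z_0=\{a,b\}$, $\Theta_0=\Lambda_0$, $c_0=\Delta(\sigma)$ and $H_{-1}=Q_0=\langle t_0\rangle$. Both $\iota_0$ and $\gamma_0$ are the inclusion. We now pass from $n$ to $n+1$.

\vs

\noindent\textbf{Step 1: Inserting the window.} Embed $H_n$ in a countable, left-ordered, solvable group $L$ in which every element of $H_n$ is a commutator. For instance, following \cite{neumann}, take the subgroup of $H_n^\Z\rtimes\Z$ generated by $\Z$ and the sequences $(h^j)_{j\in\Z}$, and embed $H_n$ as the constant sequences.

Let $\Psi$ be given by Proposition \ref{insert} for $L$ and $Z_n$, and set $\Phi_{n+1}=\Phi_n\Psi$. The inclusion $Y_0\subset\Psi Y_0$ gives $\Omega_n\subset\Omega_{n+1}$, and these two chains have the same marked points by Lemma \ref{marking}(1). By Lemma \ref{tower}, both $W_n^f$ and $L^{I_n}$ are subgroups of $W^f_{n+1}$. We regard $\pi_n$ as taking values in $W^f_{n+1}$, so that $\pi_n(t_n)=t_{n+1}$. Lemma \ref{tower}(3) gives
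\begin{equation}\label{commute}
\phi|_{\Lambda_n}=id,\qquad w\phi w^{-1}=\big(i\mapsto\phi(w^{-1}i)\big)\qquad\text{for }\phi\in L^{I_n},\ w\in Q_n.
\end{equation}
In particular, the constant functions $\Delta(l)\in L^{I_n}$ commute with $Q_n$. Therefore
$$\rho:H_n\to W_{n+1}^f,\qquad \rho(h)=\Delta(h)\,\pi_n(h),$$
is a homomorphism, and $\rho(h)$ agrees with $\pi_n(h)$ on $\Lambda_n$. On $I_{n+1}=I_n\times L$ we have $\rho(h)(i,l)=(\pi_n(h)i,hl)$, so this action of $H_n$ is free.

\vs

\noindent\textbf{Step 2: Correcting the shift.} Write $c_n=w\Delta(\sigma)$. Let $\sigma'$ be the shift of $\Psi Y_0$, and put $\tilde c_n=w\Delta(\sigma')$, acting on $\Phi_n(\Psi Y_0)=\Omega_{n+1}$. Since $\sigma'$ extends $\sigma$, the map $\tilde c_n$ extends $c_n$, and it conjugates $W_n^f$ in the same way as $c_n$ does.

By (B) and the remark following it, there are functions $\phi_1,\phi_2:I_n\to L$, both trivial at $i_0$, such that
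$$\phi_1\big(\pi_n\iota_n(h)\,i\big)=\iota_n(h)\,\phi_1(i),\qquad \phi_2\big(\pi_n\gamma_n(h)\,i\big)=\gamma_n(h)\,\phi_2(i)$$
for all $h\in H_{n-1}$ and $i\in I_n$. By (\ref{commute}), these identities say that
$$\rho(\iota_nh)=\phi_1\,\pi_n(\iota_nh)\,\phi_1^{-1},\qquad \rho(\gamma_nh)=\phi_2\,\pi_n(\gamma_nh)\,\phi_2^{-1}.$$
We define $c_{n+1}=\phi_2\,\tilde c_n\,\phi_1^{-1}$. From (A) we get
\begin{equation}\label{hnn}
c_{n+1}\,\rho(\iota_nh)\,c_{n+1}^{-1}=\rho(\gamma_nh)\qquad\text{for } h\in H_{n-1}.
\end{equation}
By Lemmas \ref{tower}(4) and \ref{marking}(1), $c_{n+1}\in W_{n+1}^f\Delta(\sigma)$. By Lemma \ref{marking}(2), $c_{n+1}$ agrees with $c_n$ on the marked points. Finally, (\ref{commute}) gives
\begin{equation}\label{stable}
c_{n+1}\lambda=c_n\lambda\qquad\text{whenever }\lambda\text{ and }c_n\lambda\text{ lie in }\Lambda_n.
\end{equation}

\noindent\textbf{Step 3: The next window.} The last floor of $\Phi_n$ gives a decomposition $I_n=\Z\times I'$. For $v\in L$, let $\nabla(v)\in L^{I_n}$ be the function $(j,i)\mapsto v^{(-1)^j}$. By (\ref{commute}), $t_{n+1}$ inverts $\nabla(v)$. Checking even and odd $j$ separately, we find
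$$\Delta(v^{-1}u^{-1}vu)=\nabla(v)\nabla(u)\nabla((vu)^{-1})\cdot\nabla(v^{-1})\nabla(u^{-1})\nabla(vu).$$
Consequently,
\begin{equation}\label{six}
\text{for each $h\in H_n$, $\Delta(h)$ is a product of six elements $\nabla(v)$.}
\end{equation}
We set
$$R=\langle\rho(H_n),\,t_{n+1},\,\nabla(L)\rangle,\qquad Q_{n+1}=\langle R,\;c_{n+1}Rc_{n+1}^{-1}\rangle,$$
$$\Theta_{n+1}=Q_{n+1}\big(\Theta_n\cup c_{n+1}\Theta_n\cup c_{n+1}^{-1}\Theta_n\big).$$
The groups $Q_n$ and $L^{I_n}$ lie in $W_{n+1}(Z)$ for a single finite set $Z$. So we may choose $Z_{n+1}$ large enough that $Q_{n+1}\leq W_{n+1}(Z_{n+1})$ and that $\Lambda_{n+1}$ contains $\Lambda_n$ and $c_{n+1}^{\pm1}\Lambda_n$. For $h=kq\in H_n$, with $k\in K(\Theta_n)$ and $q\in Q_n$, we put
$$\iota_{n+1}(h)=k\,\rho(h),\qquad \gamma_{n+1}(h)=c_{n+1}\,\iota_{n+1}(h)\,c_{n+1}^{-1}.$$
Both elements lie in $H_{n+1}$. The map $\iota_{n+1}$ is a homomorphism because $\rho(h)$ acts on $\Theta_n$ as $q$ does. Condition (A) holds by definition, and (B) was checked in Step 1. This completes the induction. Moreover,
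\begin{equation}\label{compatible}
\iota_{n+1}\gamma_n=\gamma_{n+1}\iota_n.
\end{equation}
Indeed, the components in $Q_{n+1}$ agree by (\ref{hnn}). If $k$ is the component of $\iota_n(h)$ in $K(\Theta_n)$, then $c_n(k)\in K(\Theta_n)$ by (A). Hence $c_{n+1}(k)=c_n(k)$ by (\ref{stable}), and the components in $K(\Theta_{n+1})$ agree too.

\vs

\noindent\textbf{The limit.} The maps $\iota_n$ are injective by (B). Let $N$ be the direct limit of the $H_n$ along these maps; from now on, $H_n$ is a subgroup of $N$. Note that $Q_n\leq Q_{n+1}$ in $N$. Put
$$\Lambda=\bigcup_n\Lambda_n,\qquad \Theta=\bigcup_n\Theta_n,\qquad K=K(\Theta),\qquad \Gamma=K\rtimes\Aut(\Lambda,\Theta),$$
where $\Aut(\Lambda,\Theta)$ consists of the automorphisms of $\Lambda$ that preserve $\Theta$. The map $\iota_{n+1}$ changes neither the component in $K$ nor the action on $\Lambda_n$. So we obtain a homomorphism $N\to\Gamma$.

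By (\ref{stable}), for $m>n$ the maps $c_m^{\pm1}$ agree with $c_{n+1}^{\pm1}$ on $\Lambda_n$. They therefore define an element $c\in\Aut(\Lambda,\Theta)$. The set $\Theta$ contains $a,b$, hence all the marked points, and $(\Lambda,c,a,b)$ is a marked chain.

\begin{lem}\label{free}
{\em No non-trivial element of $N$ preserves the cut $\beta$ of $\Lambda$.}
\end{lem}

\noindent\textit{Proof:} A non-trivial $h\in H_n$ acts on $\Lambda_{n+1}$ as $\rho(h)\in W_{n+1}(Z_{n+1})$, which moves $i_0\in I_{n+1}$. Now apply Lemma \ref{marking}(3). $\hfill\square$

\vs

Thus $N$ embeds in $\Gamma$, and we define
$$G=\langle N,c\rangle\leq\Gamma.$$
By (A) and (\ref{compatible}), we have $chc^{-1}=\gamma_{n+1}(h)$ for $h\in H_n$. So $cNc^{-1}\subseteq N$, and every element of $G$ has the form $c^{-j}hc^{l}$ with $h\in N$. By Lemma \ref{free}, the stabilizer of $\beta$ in $G$ is $\langle c\rangle$, and it meets the normal subgroup $\bigcup_j c^{-j}Nc^j$ trivially. This subgroup is locally solvable, so $G$ is a countable extension of a locally solvable group by $\Z$.

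\subsection{Proof of part (ii) of the Main Theorem}

The group $\Gamma$ acts on the chain $K$ by $(kq)\cdot k'=k\,q(k')$. The subgroup $G$ is transitive, since it contains each $K(\Theta_n)\leq H_n$. The stabilizer of $id\in K$ in $G$ is
$$E=\langle c,Q_0,Q_1,\ldots\rangle .$$
By construction, $\Theta=Ea\cup Eb$. We write $t=t_0$. It commutes with $c$, because $\gamma_0=\iota_0$.

For a cut $\alpha$ of $\Lambda$, let $x_\alpha$ be the smallest cut of $K$ containing $K(\alpha\cap\Theta)$. An element $kq\in\Gamma$ sends $x_\alpha$ to $kx_{q\alpha}$, whose stabilizer under left translation by $K$ is $K(q\alpha\cap\Theta)$. So if $kq$ fixes $x_\beta$, then $q\beta$ and $\beta$ contain the same marked points, whence $q\beta=\beta$. It follows that the stabilizer of $x_\beta$ in $G$ is $\langle c\rangle$. We obtain a left-ordering $\preceq$ of $G$ by declaring
$$g\succ id\quad\Longleftrightarrow\quad gx_\beta\supsetneq x_\beta,\ \text{ or }\ g=c^l\text{ with } l>0 .$$
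The subgroup $K(\Theta_0)\leq G$ contains a free Abelian group of infinite rank. By Theorem \ref{tararin}, $\mathcal{LO}(G)$ is infinite.

In the following inequalities, $z_a$, $z_b$ and $z_{ta}$ denote generators of $K(\Theta_0)\leq H_0$:
\begin{equation}\label{seven}
id\prec c\prec t,\qquad t^{-1}\prec z_a^{-1},\qquad tz_\theta^{-1}\prec z_\theta^{-1}\prec id\quad\text{for }\theta\in\{b,ta\}.
\end{equation}

\noindent\underbar{Claim 1:} The ordering $\preceq$ satisfies (\ref{seven}).

\vs

On $\Lambda_0=\Z\times\{a,b\}$, the element $t$ is the unit translation, and $\beta\cap\Lambda_0$ is the set of points $\leq a$. Hence $tx_\beta\supsetneq x_\beta$, which gives $c\prec t$. Each $z_\theta\in K(\Theta_0)$ fixes $\Lambda_0$ pointwise, so $z_\theta^{-1}\cdot x_\beta=z_\theta^{-1}x_\alpha$ for a cut $\alpha$ with $\alpha\cap\Lambda_0=\beta\cap\Lambda_0$. For $\theta=a$ this cut equals $x_\alpha$, which contains $z_a$, while $t^{-1}x_\beta$ does not. For $\theta\in\{b,ta\}$ we have $\theta\notin\alpha$. The cut is then generated by elements with leading term $z_\theta^{-1}$, and its image under $t$ by elements with leading term $z_{t\theta}^{-1}$. Since $t\theta>\theta$, Claim 1 follows.

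\vs

Now let $\preceq'$ be any left-ordering of $G$ satisfying (\ref{seven}). We will show that it coincides with $\preceq$. For $u\neq id$, let $J(u)$ be the $\preceq'$-convex hull of $\langle u\rangle$. If $x\in J(u)$, then $u$ has the same sign at $x$ as at $id$, and the convex hull of $\langle u\rangle x$ is again $J(u)$. Put $J=J(t)$.

\vs

\noindent\underbar{Claim 2:} Let $u,u'\in G$ be non-trivial. Every element inverted by $u'$ preserves $J(u')$. If, for all $j\in\Z$, the element $u^ju'^{-j}$ is a product of six elements inverted by $u'$, then $J(u)=J(u')$.

\vs

Replacing $u,u'$ by their inverses, we may assume that $u'\succ' id$. If $u'$ inverts $\nu$, then Lemma \ref{klein}(1) gives $u'^{-1}x\prec'\nu x\prec' u'x$ for all $x\in J(u')$, and likewise for $\nu^{-1}$. This proves the first assertion. Applying it six times gives $u'^{\,j-6}\prec' u^j\prec' u'^{\,j+6}$, which proves the second.

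\vs

\noindent\underbar{Claim 3:} The group $E$ preserves $J$.

\vs

By (\ref{seven}) we have $c\in J$. As $c$ commutes with $t$, the set $cJ$ is the convex hull of $\langle t\rangle c$. So $cJ=J$, and in particular $c^{-1}\in J$.

We prove by induction that $J(t_n)=J$ and that $Q_n$ preserves $J$. This is clear for $n=0$, so assume it for $n$. The set $J(ct_nc^{-1})$ is the image under $c$ of the convex hull of $\langle t_n\rangle c^{-1}$, hence it equals $J$. Keep the notation of Step 3. For $r\in R$, let $r^*$ be the element $c_{n+1}rc_{n+1}^{-1}$ of $Q_{n+1}$. The definitions of $\iota_{n+1}$ and $\gamma_{n+1}$ give the following identities in $G$:
$$t_n^{\,j}=\Delta(t_n^{\,j})\,t_{n+1}^{\,j},\qquad ct_n^{\,j}c^{-1}=\Delta(t_n^{\,j})^*\,(t_{n+1}^*)^j .$$
By (\ref{six}) and Claim 2, we get $J(t_{n+1})=J(t_{n+1}^*)=J$. Hence $J$ is preserved by $t_{n+1}$ and $t^*_{n+1}$, and by all the $\nabla(v)$ and $\nabla(v)^*$.

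For $k\in K(\Theta_n)$ we have $\rho(k)=\Delta(k)$, so $\rho(k)$ and $\rho(k)^*$ preserve $J$ by (\ref{six}). For $q\in Q_n$, the elements $\rho(q)$ and $\rho(q)^*$ of $Q_{n+1}$ are identified in $G$ with $q$ and $cqc^{-1}$, which preserve $J$ too. We have accounted for a generating set of $Q_{n+1}$, so Claim 3 is proved.

\vs

Let $\xi$ be the cut of $(G,\preceq')$ formed by the elements below all of $J$. By Claim 3, $E$ fixes $\xi$. We may therefore define a $G$-equivariant map $\Xi$ from $K$ to the chain of cuts of $(G,\preceq')$ by
$$\Xi(g\cdot id)=g\xi .$$

\noindent\underbar{Claim 4:} The map $\Xi$ is strictly increasing, $id\in\Xi(z_b)$, and $id\notin\Xi(z_a)$.

\vs

Let $\theta\in\{b,ta\}$. By (\ref{seven}), $t$ is negative at $z_\theta^{-1}$, so $z_\theta^{-1}\notin J$. As $z_\theta^{-1}\prec' id$, we get $z_\theta^{-1}\in\xi$, that is, $id\in\Xi(z_\theta)$. In particular $\Xi(z_\theta)\supsetneq\xi$. Since $e\,\Xi(z_\theta)=\Xi(z_{e\theta})$ for $e\in E$, and $\Theta=Ea\cup Eb$, this strict inclusion holds for every $\theta\in\Theta$. Applying Lemma \ref{klein}(2) to each subgroup $K(\Theta_n)\leq G$, we see that $\Xi$ is strictly increasing. Finally, $t^{-1}\prec' z_a^{-1}$ gives $z_a^{-1}\notin\xi$, that is, $id\notin\Xi(z_a)$.

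\vs

\noindent\underbar{Claim 5:} We have $x_\beta=\{k\in K\mid id\notin\Xi(k)\}$.

\vs

This is where the parabolic behavior of $c$ is used. By Claim 4, the right-hand side is a cut of $K$. So it suffices to show that it contains all the $z_{a_m}$ and none of the $z_{b_m}$.
\begin{itemize}
\item For $m\geq0$, we have $\Xi(z_{a_m})\subseteq\Xi(z_a)$, which does not contain $id$.
\item For $m<0$, the cut $\Xi(z_{a_m})=c^m\Xi(z_a)$ does not contain $c^m\prec' id$, so it does not contain $id$.
\item For $m\leq0$, we have $\Xi(z_{b_m})\supseteq\Xi(z_b)$, which contains $id$.
\item For $m>0$, the cut $\Xi(z_{b_m})=c^m\Xi(z_b)$ contains $c^m\succ' id$, so it contains $id$.
\end{itemize}

We can now conclude. Suppose that $gx_\beta\supsetneq x_\beta$, and take $k\in gx_\beta\setminus x_\beta$. By Claim 5, we have $id\in\Xi(k)$ and $id\notin\Xi(g^{-1}\cdot k)=g^{-1}\Xi(k)$. So the cut $\Xi(k)$ contains $id$ but not $g$, and $g\succ' id$. Since also $c\succ' id$, every $\preceq$-positive element is $\preceq'$-positive, and the two orderings are equal. Thus $\preceq$ is the only left-ordering of $G$ satisfying the seven inequalities (\ref{seven}). The Main Theorem is proved. $\hfill\square$

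\begin{rem}
The construction introduces new generators at every stage. We do not know whether the group in part (ii) can be chosen finitely generated, or whether an amenable group other than a Tararin group can have a finitely generated positive cone.
\end{rem}

\end{document}
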